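\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\bvec#1{\mathbf{#1}}
\def\bk{\bvec k}\def\bh{\bvec h}\def\bg{\bvec g}\def\bw{\bvec w}
\def\bn{\bvec n}\def\ba{\bvec a}\def\be{\bvec e}\def\bt{\bvec t}
\def\bs{\boldsymbol{\sigma}}
\def\>{\rangle}\def\<{\langle}
\def\Tr{\operatorname{Tr}}\def\adj{\operatorname{adj}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}

\title{Isotropic Quantum Cellular Automata in arbitrary dimension:\\
derivation of the bound $d\leq3$ and universal phenomenological predictions for free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the quantum cellular automata (QCA) theory of free fields, the Weyl equation follows from linearity, unitarity, locality, homogeneity and isotropy. The known derivations take a two-component field on a lattice whose dimension is assumed to be at most three. We prove that this assumption follows from the others. An isotropic automaton with $s$ components can exist on $\mathbb Z^d$ only if $d\leq s^2$, and only if $d\leq3$ when $s=2$. This completes the classification of the two-component automata on lattices of every dimension, with no faithfulness hypothesis on the isotropy group. On an arbitrary finitely generated group, the same bounds hold for the rank of the Abelianization.

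We then consider all three-dimensional isotropic automata with a massless relativistic limit, on any lattice and with any number of components. We compute exactly the spherical mean of the cosine of the frequency. The correction to the velocity that is linear in the wave-vector turns out to depend on the model, and vanishes for a four-component automaton on the simple cubic lattice. The quadratic correction cannot be removed: to second order the mean radial group velocity is $1-\gamma|\bk|^2$ with $\gamma\geq1/40$, and with $\gamma\geq1/10$ in the absence of self-interaction. Both constants are optimal.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cellular automaton}, in the sense of von Neumann \cite{vN}, is an array of identical cells that are updated in discrete steps by one local rule. Its quantum counterpart goes back to Feynman \cite{Feynman}. When the rule is linear in the field, a \emph{quantum cellular automaton} (QCA) is determined by its single-particle sector, which is a quantum walk. Bia{\l}ynicki-Birula \cite{BB} and Meyer \cite{Meyer} showed that such walks can reproduce the Weyl and Dirac equations at large scales.

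D'Ariano and Perinotti \cite{DP} turned this observation into a derivation. For a two-component field on $\mathbb Z^3$, their principles select the body centered cubic (BCC) lattice and two \emph{Weyl automata} on it. This uniqueness result is the basis of the theory presented by Bisio, D'Ariano, Perinotti and Tosini \cite{BDPT}, in which the Dirac and Maxwell fields are built from Weyl automata. Raynal \cite{Raynal} simplified the solution on the BCC lattice. The most general classification known to us is due to D'Ariano, Erba and Perinotti \cite{DEP}. It covers $s=2$ components on $\mathbb Z^d$ for $d=1,2,3$, requires the isotropy group to be faithfully represented on the field, and proceeds by inspecting the finite subgroups of $GL(3,\mathbb Z)$.

In all these works the dimension is an input. Farrelly and Short \cite{FS} obtained the Weyl equation as the continuum limit of general massless two-component walks. Their limiting Hamiltonian is a combination of Pauli matrices, and so involves at most three directions. This does not restrict the lattice, whose other directions can enter at higher order in the wave-vector: without isotropy, two-component automata exist for every $d$. A link between the qubit and three-dimensional space has also been derived from different, operational postulates \cite{MM}.

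After fixing the assumptions in Section~\ref{sec:def}, we prove in Section~\ref{sec:dim} that isotropy forbids such additional directions. \emph{A two-component isotropic automaton has $d\leq3$, and the Weyl automata are the only ones of maximal dimension.} Faithfulness becomes a consequence of the principles as well. The proof is self-contained, and rests on the fact that an isotropic automaton obeys a Helmholtz equation in wave-vector space.

The prediction of Ref.~\cite{BDPT} that is closest to observation is a correction to the speed of light linear in the wave-vector \cite{Light}. Mlodinow and Brun \cite{MB} used a correction of this kind to bound the lattice spacing of a related model, noting that its angular mean vanishes. Walks with hops of several lengths can have no linear correction \cite{KH}, and other modified walks have been studied in connection with Fermion doubling \cite{GS,Been}. These dispersion relations belong to particular models. In Sections~\ref{sec:dyn} and \ref{sec:phen} we find what the principles and the relativistic limit imply for \emph{every} number of components: the linear effect can be absent, while a subluminal quadratic effect is always present, with a sharp lower bound. Section~\ref{sec:fut} lists the questions that remain open.

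\section{Isotropic automata}\label{sec:def}

Let the cells form a lattice $\Lambda\cong\mathbb Z^d$ in $\mathbb R^d$, with $d\geq1$, and let each cell carry $s$ Fermionic modes. A \emph{linear}, \emph{local} and \emph{homogeneous} evolution is specified by a finite generating set $S=-S$ of $\Lambda$, with $0\notin S$, and by nonzero $s\times s$ transition matrices $A_\bh$ for $\bh\in S$. We also allow a \emph{self-interaction} $A_0$, which may vanish. The evolution is \emph{unitary} when
\begin{align}\label{eq:A}
A(\bk):=A_0+\sum_{\bh\in S}e^{-i\bk\cdot\bh}A_\bh
\end{align}
is unitary for all $\bk\in\mathbb R^d$. Notice that $A_0$ and $A(0)$ are different matrices.

We call the automaton \emph{isotropic} if there is a group $L$ of linear maps permuting $S$ with two properties. The first is \emph{transitivity}: for all $\bh,\bg\in S$, some $l\in L$ gives $l\bh=\pm\bg$. The second is \emph{covariance}: for every $l\in L$ there is a unitary $U_l$ such that
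\begin{align}\label{eq:cov}
A_{l\bh}=U_lA_\bh U_l^\dag,\qquad \bh\in S\cup\{0\}.
\end{align}
The automata of Refs.~\cite{DP,DEP} satisfy this definition. Unlike those works, we do not ask that $l\mapsto U_l$ be faithful, or that different generators have different transition matrices.

The group $L$ is finite, since it permutes a finite spanning set. We can therefore choose a scalar product for which $L$ is orthogonal, and then $A(l\bk)=U_lA(\bk)U_l^\dag$. In particular $A(0)$ commutes with every $U_l$, so $A(0)^\dag A(\bk)$ is again isotropic. We work with the normalization $A(0)=I$ and restore the constant factor at the end. For small wave-vectors
\begin{align}\label{eq:H}
A(\bk)=I-iH(\bk)+O(|\bk|^2),\qquad H(\bk):=\sum_{\bh\in S}(\bk\cdot\bh)A_\bh,\qquad H(l\bk)=U_lH(\bk)U_l^\dag,
\end{align}
and $H(\bk)$ is Hermitian by unitarity.

We write $\Re X:=(X+X^\dag)/2$. We will use the fact that a finite sum $p(\bk)=\sum_\bw p_\bw e^{-i\bk\cdot\bw}$ of modulus one has a single term. Otherwise, ordering the frequencies by a generic linear functional, the difference of the two extreme ones would occur exactly once in $|p|^2$.

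\section{Dimension of the lattice and Weyl automata}\label{sec:dim}

This section proves our main result. \emph{Every isotropic automaton has $d\leq s^2$. If $s=2$ then $d\leq3$, and in a suitable basis of $\mathbb C^2$ the automaton is}
\begin{align}
d=1:\qquad A(\bk)&=V\begin{pmatrix}ne^{-i\bk\cdot\ba_1}&im\\ im&ne^{i\bk\cdot\ba_1}\end{pmatrix},\qquad n^2+m^2=1,\label{eq:d1}\\
d=2:\qquad A(\bk)&=V\,e^{-i(\bk\cdot\ba_1)\sigma_x}\,e^{-i(\bk\cdot\ba_2)\sigma_y},\label{eq:d2}\\
d=3:\qquad A(\bk)&=e^{i\theta}\,e^{-i(\bk\cdot\ba_1)\sigma_x}\,e^{-i(\bk\cdot\ba_2)\sigma_y}\,e^{-i(\bk\cdot\ba_3)\sigma_z},\label{eq:d3}
\end{align}
\emph{where the $\ba_j$ are a basis of $\mathbb R^d$, $V$ is a constant unitary, and $n,m,\theta$ are real.} For $(\ba_1,\ba_2,\ba_3)=(\be_x,\pm\be_y,\be_z)/\sqrt3$, Eq.~\eqref{eq:d3} gives the two Weyl automata. The solutions listed are those of Refs.~\cite{DP,DEP}. What is new is that there are no others, in any dimension and under the weaker notion of isotropy.

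\subsection{Sum rule and bound on the dimension}\label{sec:sum}

Let $W\neq0$ be any $L$-invariant subspace of $\mathbb R^d$, with orthonormal basis $\{\be_j\}$ and Laplacian $\Delta_W$. The orthogonal projection on $W$ commutes with $L$. By transitivity the projections of all $\bh\in S$ have the same length $r_W$, and $r_W>0$ because $S$ spans $\mathbb R^d$. Hence
\begin{align}\label{eq:helm}
\Delta_WA(\bk)=-r_W^2\,[A(\bk)-A_0].
\end{align}
Applying $\Delta_W$ to $A^\dag A=I$ gives
\begin{align*}
(\Delta_WA)^\dag A+A^\dag\Delta_WA+2\sum_j(\partial_jA)^\dag\partial_jA=0 .
\end{align*}
At $\bk=0$ this is the \emph{sum rule}
\begin{align}\label{eq:sum}
\sum_jH(\be_j)^2=r_W^2\,(I-\Re A_0).
\end{align}
For $A_0=0$ this is the classical computation showing that an eigenmap into a sphere has constant energy density \cite{EL}.

The constant term of $A^\dag A=I$ reads $A_0^\dag A_0+\sum_{\bh\in S}A_\bh^\dag A_\bh=I$. Thus $\Tr A_0^\dag A_0<s$, and $|\Tr A_0|<s$ by the Cauchy--Schwarz inequality. The right-hand side of Eq.~\eqref{eq:sum} then has positive trace, so $H$ cannot vanish on a nonzero invariant subspace. But the kernel of $H$ is itself invariant, by Eq.~\eqref{eq:H}. We conclude that \emph{the linear map $\bk\mapsto H(\bk)$ is injective}.

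The Hermitian matrices form a real space of dimension $s^2$, so $d\leq s^2$. Moreover, if $U_l$ is a multiple of the identity then $H(l\bk)=H(\bk)$ for all $\bk$, and $l$ is the identity. Faithfulness is therefore automatic. So far we have not used $S=-S$.

For the rest of Sections~\ref{sec:sum}--\ref{sec:aut} let $s=2$. The determinant of $A(\bk)$ is a finite sum of modulus one, so $\det A(\bk)=e^{-i\bk\cdot\bw}$ for some $\bw$. On $2\times2$ matrices the adjugate is linear and injective, and $\adj A=(\det A)A^\dag$. The set $N$ of frequencies that occur in $A$ thus satisfies
\begin{align}\label{eq:N}
N=\bw-N .
\end{align}
Since $N=-N$ is finite, $\bw=0$. Therefore $A(\bk)\in SU(2)$ and $H(\bk)$ is traceless. Injectivity now gives
\begin{align}
d\leq3 .
\end{align}

\subsection{Admissible lattices}\label{sec:lat}

We introduce the symmetric bilinear form $Q(X,Y):=\frac12\Tr(X\adj Y)$, for which $Q(X,X)=\det X$. Comparing Fourier coefficients in $\adj A=A^\dag$ and in $\det A=1$, we get
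\begin{align}
&\adj A_\bh=A_{-\bh}^\dag,\qquad\text{hence}\qquad Q(X,A_{-\bh})=\tfrac12\Tr(XA_\bh^\dag),\label{eq:adj}\\
&\sum_{\bh+\bg=\bw}Q(A_\bh,A_\bg)=0\qquad\text{for all }\bw\neq0,\label{eq:det}
\end{align}
where $\bh,\bg$ range over $S\cup\{0\}$. The elements of $S$ have a common length $r$, so for $\bh\in S$ and $\bw=2\bh$ the sum has one term. Thus $\det A_\bh=0$, and $A_\bh=|\varphi_\bh\>\<\chi_\bh|$ has rank one.

Let $\bvec u_\bh$ and $\bvec v_\bh$ be the unit Bloch vectors of $\varphi_\bh$ and $\chi_\bh$. Equation~\eqref{eq:adj} gives, for $\bh,\bg\in S$,
\begin{align}\label{eq:bloch}
(\bvec u_{-\bh},\bvec v_{-\bh})=(-\bvec u_\bh,-\bvec v_\bh),\qquad
Q(A_\bh,A_\bg)=0\iff \bvec u_\bh=\bvec u_\bg\ \text{ or }\ \bvec v_\bh=\bvec v_\bg .
\end{align}
By covariance $(\bvec u_{l\bh},\bvec v_{l\bh})=(R_l\bvec u_\bh,R_l\bvec v_\bh)$, where $R_l\in SO(3)$ is the rotation induced by $U_l$.

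\subsubsection{One dimension}

Here $S=\{\pm\ba_1\}$. By a choice of basis and a left multiplication by an element of $SU(2)$ we can set $A_{\ba_1}=\operatorname{diag}(n,0)$ with $n>0$. Then $A_{-\ba_1}=\operatorname{diag}(0,n)$. Equation~\eqref{eq:det} with $\bw=\pm\ba_1$ says that $A_0$ has zero diagonal. By Eq.~\eqref{eq:adj} its other entries are of the form $b$ and $-\bar b$. Rephasing the second basis vector we get $b=im$, which is Eq.~\eqref{eq:d1}.

\subsubsection{Two dimensions}

Two points of a circle centered at the origin are determined by their sum, when this is nonzero. Equation~\eqref{eq:det} then gives, for $\bh,\bg\in S$,
\begin{align}\label{eq:pair}
Q(A_\bh,A_\bg)=0\qquad\text{whenever }\bh+\bg\notin S\cup\{0\}.
\end{align}
The group $\pm L\subset O(2)$ is transitive on $S$, and its rotations form a cyclic group of even order $2p$. Suppose $p\geq2$. Let $\tau=\pm l$ be the rotation by $\pi/p$, which acts on the Bloch vectors as $O:=\pm R_l$. Since $|\bh+\tau\bh|\geq\sqrt2\,r$, Eqs.~\eqref{eq:pair} and \eqref{eq:bloch} imply that $O$ fixes $\bvec u_\bh$ or $\bvec v_\bh$. This is impossible, because $\tau^p\bh=-\bh$ and so $O^p$ reverses both vectors.

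Hence $p=1$ and $|S|\leq4$. Being symmetric and spanning, $S$ has the form $\{\pm\ba_1\pm\ba_2\}$. No element of this set is a sum of two of its elements. By Eqs.~\eqref{eq:adj} and \eqref{eq:det}, $A_0$ and the four nonzero $A_\bh$ are then mutually orthogonal for the product $\Tr(XY^\dag)$. The space of matrices has dimension four, so $A_0=0$. This argument did not use the discreteness of the group generated by $S$.

\subsubsection{Three dimensions}

Now $H$ is a bijection onto the traceless Hermitian matrices, and we can choose linear coordinates in which $H(\bk)=\bk\cdot\bs$. In these coordinates $l=R_l$, so $L$ is a finite subgroup of $SO(3)$. Such a group is either cyclic or dihedral, and then leaves a line invariant, or else it contains the rotation group of a tetrahedron.

We first exclude the second case. Let the unit vector $\bn$ be the axis of a nontrivial rotation $l\in L$. The matrix $A(t\bn)$ commutes with $U_l$, and so is diagonal in the eigenbasis of $\bn\cdot\bs$. Its diagonal entries are finite sums of modulus one, hence single exponentials, and Eq.~\eqref{eq:H} fixes them:
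\begin{align}
A(t\bn)=e^{-it\,\bn\cdot\bs}.
\end{align}
It follows that $\bh\cdot\bn=1$ for some $\bh\in S$.

In suitable orthonormal axes the tetrahedral group contains the half-turns about the axes and their cyclic permutation. Adding a lattice vector $\bh$ to its half-turned image shows that $2h_x\be_x\in\Lambda$, and likewise for $y$ and $z$. The lattice meets the three axes in the multiples of one length $\lambda$, so all coordinates of lattice vectors lie in $\frac\lambda2\mathbb Z$. The axis $\bn=\be_x$ then gives $1\in\frac\lambda2\mathbb Z$, while the axis $\bn=(1,1,1)/\sqrt3$ gives $\sqrt3\in\frac\lambda2\mathbb Z$. This contradicts the irrationality of $\sqrt3$.

There is therefore an invariant line $W$. The projection $S'$ of $S$ on the plane $W^\perp$ is a single orbit of $\pm L$, spans the plane, and does not contain $0$. The restriction of $A(\bk)$ to $W^\perp$ is covariant and has constant term $A_0$. Its nonzero frequencies form a subset of $S'$ that is invariant under $\pm L$, by Eqs.~\eqref{eq:cov} and \eqref{eq:adj}. This subset is nonempty because $H$ is injective, so it is all of $S'$.

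The two-dimensional result applied to the restriction gives $A_0=0$ and $S'=\{\pm\ba_1\pm\ba_2\}$. The projection of $S$ on $W$ is a pair $\pm\ba_3$. In conclusion, for $d=2$ and $d=3$,
\begin{align}\label{eq:box}
A_0=0,\qquad S\subseteq\{\pm\ba_1\pm\dots\pm\ba_d\}.
\end{align}

\subsection{Admissible automata}\label{sec:aut}

Set $q_j:=\bk\cdot\ba_j$. We first show that any $SU(2)$-valued function of $q_1,\dots,q_d$ with frequencies in $\{\pm1\}^d$ has, after renumbering the variables, the form
\begin{align}\label{eq:prod}
A=A(0)\,e^{-iq_1\bn_1\cdot\bs}\cdots e^{-iq_d\bn_d\cdot\bs}
\end{align}
with unit vectors $\bn_j\in\mathbb R^3$. The general two-component walks on the square and BCC lattices were computed in Ref.~\cite{DEP2}, and a similar factorization is known for Golay arrays \cite{XW}. We give a short proof by induction on $d$, the case $d=0$ being trivial.

Write $A=e^{-iq_d}P+e^{iq_d}P'$, with $P$ and $P'$ independent of $q_d$. The condition $A\in SU(2)$ gives
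\begin{align*}
P'=(\adj P)^\dag,\qquad \det P=0,\qquad \Tr PP^\dag=1 .
\end{align*}
The matrix $e^{i(q_1+\dots+q_{d-1})}P$ is a polynomial in the variables $\zeta_j=e^{2iq_j}$, of degree at most one in each. It has rank one, so by unique factorization it equals $\varphi\chi^T$ for two polynomial vectors. Indeed, one can take for $\varphi$ a nonzero column divided by the greatest common divisor of its entries.

Degrees add, so each $\zeta_j$ occurs in at most one of the two vectors. We assign $q_j$ to that vector (to either one if $\zeta_j$ does not occur), and multiply it by $e^{-iq_j}$. Now $P=\varphi\chi^T$, where $\varphi$ and $\chi$ depend on complementary sets of variables, with frequencies $\pm1$ in each. From $|\varphi|^2|\chi|^2=1$ both norms are constant, and we can set them to one.

Let $C\in SU(2)$ have first column $\varphi$, and let $D\in SU(2)$ have first row $\chi^T$. The functions $A$ and $Ce^{-iq_d\sigma_z}D$ have the same $P$, hence the same $P'$, and so they coincide. Applying the induction hypothesis to $C$ and $D$, and moving the constant factors to the left, proves Eq.~\eqref{eq:prod}.

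It remains to impose isotropy. Since $H=\sum_jq_j\,\bn_j\cdot\bs$ is injective, the $\bn_j$ are linearly independent. The transition matrices are ordered products of the projections $\frac12(I\pm\bn_j\cdot\bs)$, so none of them vanishes and $S$ is the whole set in Eq.~\eqref{eq:box}. An element $l\in L$ is then a symmetry of a parallelepiped, namely $l\ba_j=\epsilon_j\ba_{\pi(j)}$ for some signs $\epsilon_j$ and a permutation $\pi$.

Evaluating $A(l\bk)=U_lA(\bk)U_l^\dag$ with only one $q_j$ nonzero gives $R_l\bn_j=\epsilon_j\bn_{\pi(j)}$. With two of them nonzero, the two sides are products of the same two noncommuting factors, which must therefore appear in the same order. Thus $\pi$ preserves the order and is the identity.

By transitivity, for each $i\neq j$ some $l$ has $\epsilon_i\epsilon_j=-1$. Then $\bn_i\cdot\bn_j=R_l\bn_i\cdot R_l\bn_j=-\bn_i\cdot\bn_j$, and the $\bn_j$ are orthonormal. We may reverse $\ba_j$ and $\bn_j$ together, so a change of basis of $\mathbb C^2$ brings the $\bn_j$ to the coordinate axes. Restoring the constant factor $V$ gives Eq.~\eqref{eq:d2}.

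For $d=3$, $\det R_l=1$ requires $\epsilon_1\epsilon_2\epsilon_3=1$. By transitivity $L$ is the whole group of these four sign changes, and the $U_l$ are proportional to $I,\sigma_x,\sigma_y,\sigma_z$. The factor $V$ commutes with them and is a phase. This is Eq.~\eqref{eq:d3}, and the proof is complete.

\subsection{Arbitrary Cayley graphs}\label{sec:groups}

The principles of Ref.~\cite{DP} lead to the Cayley graph of a group $G$, which need not be Abelian. Let $S=S^{-1}$ be a finite generating set of $G$, not containing the identity $e$. Let $I\otimes A_e+\sum_{h\in S}T_h\otimes A_h$ be unitary, where $T$ is the regular representation and $A_h\neq0$ for $h\in S$. Assume covariance under a group $L$ of automorphisms of $G$ that permutes $S$ and is transitive on it up to inversion. Then \emph{the rank $d$ of the Abelianization of $G$ is at most $s^2$, and at most $3$ if $s=2$.}

To see this, suppose $d\geq1$ and let $\phi:G\to\mathbb Z^d$ be the projection on the Abelianization modulo torsion. The group $L$ acts on $\mathbb Z^d$. The set $\phi(S)$ is a generating orbit of $\pm L$, so it does not contain $0$. Unitarity is an identity in the group algebra, hence
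\begin{align*}
A(\bk):=A_e+\sum_{h\in S}e^{-i\bk\cdot\phi(h)}A_h
\end{align*}
is unitary and covariant. Its constant term $A_e$ is not unitary, so the set $S'$ of its nonzero frequencies is nonempty, and $S'\cup-S'=\phi(S)$. All the assumptions of Section~\ref{sec:def} hold, except that cancellations may give $S'\neq-S'$. That condition was not used for $d\leq s^2$.

For $s=2$ we must exclude $d=4$ with $\bw\neq0$ in Eq.~\eqref{eq:N}. Covariance of the determinant shows that $L$ fixes $\bw$, so $\bw\cdot\bh=\pm\beta$ on $S'$ for some $\beta>0$. The value $-\beta$ cannot occur, since it would give $\bw\cdot(\bw-\bh)>\beta$. Thus $S'$ is a single orbit of $L$.

If $A_e\neq0$, Eq.~\eqref{eq:N} gives $\bw\in S'$, so $\beta=|\bw|^2$. Then every $\bw-\bh$ with $\bh\in S'$ is a frequency orthogonal to $\bw$, hence zero, and $d=1$. If $A_e=0$, then $e^{i\bk\cdot\bw/2}A(\bk)$ is an isotropic automaton on the three-dimensional space $\bw^\perp$. Its symmetric set of neighbors $S'-\bw/2$ is a single orbit of $L$. By Section~\ref{sec:aut} there are eight neighbors and $L$ acts through a group of order four, which is a contradiction.

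\section{Analysis of the dynamics}\label{sec:dyn}

We now return to $\Lambda\cong\mathbb Z^3$ and let $s$ be arbitrary. We consider the isotropic automata with a \emph{massless relativistic limit}, meaning that for some Euclidean norm
\begin{align}\label{eq:rel}
A(0)=I,\qquad H(\bk)^2=|\bk|^2I .
\end{align}
This covers the Weyl and massless Dirac equations with any number of flavors. The time step and the speed of light are both equal to one, which for the Weyl automata corresponds to the rescaled wave-vector of Ref.~\cite{BDPT}. By Eq.~\eqref{eq:H} the norm is $L$-invariant, so all $\bh\in S$ have the same length $r$.

We denote the eigenvalues of $A(\bk)$ by $e^{-i\omega_b(\bk)}$, $b=1,\dots,s$, and write $\bk=\kappa\bn$ with $|\bn|=1$. The symbol $\<\,\cdot\,\>$ is the uniform mean over the branches $b$ and the directions $\bn$.

\subsection{Mean dispersion relation}

The sum rule \eqref{eq:sum} with $W=\mathbb R^3$ gives
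\begin{align}\label{eq:alpha}
\Re A_0=\Big(1-\frac3{r^2}\Big)I .
\end{align}
In particular $r=\sqrt3$ whenever $A_0=0$. The factor $\sqrt3$ of the Weyl automata is thus common to all lattices and all $s$.

The mean of $e^{-i\bk\cdot\bh}$ over the directions is $\sin(r\kappa)/(r\kappa)$ for every $\bh\in S$. Moreover $\sum_{\bh\in S}A_\bh=I-A_0$, and the eigenvalues of $\Re A$ are the $\cos\omega_b$. Averaging $\Tr\Re A(\bk)$ we obtain, \emph{exactly and for every $\kappa$},
\begin{align}\label{eq:mean}
\<\cos\omega\>=1-\frac3{r^2}\Big(1-\frac{\sin r\kappa}{r\kappa}\Big).
\end{align}
The whole dependence on the automaton is in the single number $r$.

\subsection{Minimal length of a step}

We claim that
\begin{align}\label{eq:r}
r\geq\sqrt2 ,
\end{align}
namely that in one time step light covers at most $1/\sqrt2$ of the distance between neighbors. The argument is a version of Hoffman's eigenvalue bound for graph colorings \cite{Hoffman}.

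In the group $\Lambda/2\Lambda\cong\mathbb Z_2^3$ the vectors $\bh$ and $-\bh$ have the same class, so the classes of $S$ form one orbit of $L$. The orbit does not contain $0$, since $S$ generates $\Lambda$. If it contained all seven nonzero classes, $L$ would have an element of order seven. No integer $3\times3$ matrix has this order, because the seventh cyclotomic polynomial has degree six. Some nonzero class $x$ is therefore missed by $S$.

The four characters of $\Lambda/2\Lambda$ that are trivial on $x$ sum to zero on each $\bh\in S$. Writing them as $e^{-i\bk_a\cdot\bh}$, with $a=0,\dots,3$ and $\bk_0=0$, we find
\begin{align*}
4\Re A_0=\sum_{a=0}^3\Re A(\bk_a)\geq I-3I .
\end{align*}
By Eq.~\eqref{eq:alpha} this means $3/r^2\leq3/2$, which is Eq.~\eqref{eq:r}.

\subsection{Dirac automata on the three cubic lattices}\label{sec:ex}

The following examples will show that our bounds are attained. They use a standard property of Clifford algebras (see Refs.~\cite{Raynal,Arnault} for other constructions of Dirac automata). Let $\Gamma_1,\dots,\Gamma_p$ be anticommuting Hermitian unitaries of size $s=2^{\lfloor p/2\rfloor}$. Let $f$ and $\bg=(g_1,\dots,g_p)$ be real trigonometric polynomials with $f^2+|\bg|^2=1$. Then
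\begin{align}\label{eq:cliff}
A(\bk)=f(\bk)I-i\sum_ag_a(\bk)\Gamma_a
\end{align}
is unitary, with $\cos\omega_b=f$ on every branch.

The automaton is covariant if $f$ is $L$-invariant and $\bg(l\bk)=O_l\,\bg(\bk)$ with $O_l\in SO(p)$, because the spin group implements $O_l$ by conjugation. It satisfies Eq.~\eqref{eq:rel} if $f(0)=1$ and $\bg=(\bk,0,\dots,0)+O(\kappa^2)$, as happens in all three cases below. We write $c_j:=\cos k_j$ and $s_j:=\sin k_j$.

\subsubsection{Simple cubic lattice}

Let $C_j:=\cos\sqrt3k_j$ and $S_j:=\sin\sqrt3k_j$, and take $p=5$, $s=4$, with
\begin{align}\label{eq:sc}
f=\frac{C_x+C_y+C_z}3,\qquad
\bg=\Big(\frac{S_x}{\sqrt3},\frac{S_y}{\sqrt3},\frac{S_z}{\sqrt3},\frac{C_x-C_y}{\sqrt6},\frac{C_x+C_y-2C_z}{\sqrt{18}}\Big).
\end{align}
The numbers $f,g_4,g_5$ are the components of $(C_x,C_y,C_z)/\sqrt3$ in an orthonormal basis, so $f^2+|\bg|^2=1$. The neighbors are $\pm\sqrt3\,\be_j$, and $A_0=0$. The cyclic permutation of the axes acts on $\bg$ by an orthogonal matrix of order three, hence of determinant one. The automaton is therefore isotropic. The simple cubic lattice, which is excluded for $s=2$, thus carries a four-component Dirac automaton. Its frequency vanishes at only one point of the Brillouin zone.

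\subsubsection{Face centered cubic lattice}

Let $\bt_1,\dots,\bt_4$ be the vectors $\frac12(\pm1,\pm1,\pm1)$ with an even number of minus signs, and define
\begin{align*}
\mu:=\frac14\sum_je^{i\bk\cdot\bt_j},\qquad \boldsymbol\nu:=\frac12\sum_j\bt_j\,e^{i\bk\cdot\bt_j},\qquad \bvec z:=2\bar\mu\,\boldsymbol\nu=i\bk+O(\kappa^2).
\end{align*}
The vector $(\mu,\boldsymbol\nu)$ is the normalized Hadamard transform of the unit vector with components $e^{i\bk\cdot\bt_j}/2$, so $|\mu|^2+|\boldsymbol\nu|^2=1$. We take $p=6$, $s=8$, with
\begin{align}\label{eq:fcc}
f=2|\mu|^2-1=\frac{c_xc_y+c_yc_z+c_zc_x-1}2,\qquad \bg=(\Im\bvec z,\Re\bvec z).
\end{align}
Then $|\bg|^2=4|\mu|^2(1-|\mu|^2)=1-f^2$. There is a self-interaction, and the neighbors are the twelve vectors $\bt_i-\bt_j$, of length $\sqrt2$. The rotations $l$ of the tetrahedron are transitive on them, and act on $\bg$ as $l\oplus l\in SO(6)$. This automaton attains the bound \eqref{eq:r}.

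\subsubsection{Body centered cubic lattice}

Here we can find all the possible dispersion relations. Let $A_0=0$ and $S=\{\pm\ba_1\pm\ba_2\pm\ba_3\}$. The $\ba_j$ are orthogonal, because the eight neighbors have the same length. With $q_j=\bk\cdot\ba_j$ we expand
\begin{align*}
A=\sum_{J\subseteq\{1,2,3\}}B_J\prod_{j\in J}\sin q_j\prod_{j\notin J}\cos q_j .
\end{align*}
Each $B_J$ is a value of $A$, and so is unitary. Since $B_{\{j\}}=-iH(\ba_j)/|\ba_j|^2$, we get $|\ba_j|=1$, and we can take $q_j=k_j$.

By unitarity and Eq.~\eqref{eq:rel}, $\Re A=(1-\kappa^2/2)I+O(\kappa^3)$. Hence $\Re B_J=0$ when $J$ has one or two elements. Denoting by $\rho_b$ the eigenvalues of $\Re B_{\{1,2,3\}}$, we obtain for every $s$
\begin{align}\label{eq:bcc}
\cos\omega_b=c_xc_yc_z+\rho_b\,s_xs_ys_z,\qquad -1\leq\rho_b\leq1 .
\end{align}
The Weyl automata are the extreme cases $\rho_b=\pm1$.

Every $\rho\in[-1,1]$ occurs with $p=7$, $s=8$. Take $f=c_xc_yc_z+\rho\,s_xs_ys_z$ and
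\begin{align*}
g_1=s_xc_yc_z-\tfrac\rho3\,c_xs_ys_z,\qquad g_4=\sqrt{1-\rho^2/9}\;c_xs_ys_z,\qquad g_7=\sqrt{1-\rho^2}\;s_xs_ys_z,
\end{align*}
with $g_2,g_3$ and $g_5,g_6$ obtained from $g_1$ and $g_4$ by cyclic permutation. In $f^2+|\bg|^2$ the cross terms cancel, leaving $\prod_j(c_j^2+s_j^2)=1$. The tetrahedral rotations act on $\bg$ as $l\oplus l\oplus1$, so the automaton is isotropic.

\section{Phenomenology}\label{sec:phen}

We can now separate the predictions that hold for all the automata of Section~\ref{sec:dyn} from those that are specific to the Weyl automata.

\subsection{Frequency dependent velocity}

For fixed $\bn$ and small $\kappa$, the matrix $i\log A(\kappa\bn)$ is Hermitian and analytic in $\kappa$. By Rellich's theorem \cite{Kato}, the eigenvalues of such a one-parameter family can be labeled so as to be analytic. For $\kappa>0$ we can then write
\begin{align}
|\omega_b|=\kappa+\xi_b(\bn)\kappa^2+\eta_b(\bn)\kappa^3+O(\kappa^4),\qquad
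v_b:=\partial_\kappa|\omega_b|=1+2\xi_b\kappa+3\eta_b\kappa^2+O(\kappa^3),
\end{align}
where $v_b$ is the radial group velocity, i.e.\ the component along $\bk$. It follows that
\begin{align}\label{eq:cos}
\cos\omega_b=1-\frac{\kappa^2}2-\xi_b\kappa^3+\Big(\frac1{24}-\eta_b-\frac{\xi_b^2}2\Big)\kappa^4+O(\kappa^5).
\end{align}

Let $K(\bk)$ be the cubic term in the Taylor series of $\Re A(\bk)$. The numbers $-\xi_b(\bn)$ are the eigenvalues of $K(\bn)$. Together with the trace of the quartic term, this shows that $\sum_b\xi_b$, $\sum_b\xi_b^2$ and $\sum_b\eta_b$ are polynomials in $\bn$, so their means are well defined.

Since $\Re A$ has no linear term, Eq.~\eqref{eq:helm} gives $\Delta K=0$. The matrix that governs the linear effect is therefore always a pure octupole. Its size is not fixed by the principles. On the BCC lattice $\xi_b=-\rho_b\,n_xn_yn_z$, so the Weyl automata have the largest effect allowed by Eq.~\eqref{eq:bcc}. For the automata \eqref{eq:sc} and \eqref{eq:fcc} the function $f$ is even, and $\xi_b=0$ in every direction.

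The quadratic effect, instead, is constrained. Expanding Eq.~\eqref{eq:mean} we have
\begin{align*}
\<\cos\omega\>=1-\frac{\kappa^2}2+\frac{r^2\kappa^4}{40}+O(\kappa^6).
\end{align*}
Comparison with Eq.~\eqref{eq:cos} gives $\<\xi\>=0$ and $\<\eta\>=\frac1{24}-\frac{r^2}{40}-\frac12\<\xi^2\>$. To second order in $\kappa$,
\begin{align}\label{eq:gamma}
\<v\>=1-\gamma\kappa^2,\qquad \gamma=\frac{3r^2-5}{40}+\frac32\<\xi^2\> .
\end{align}
Using Eqs.~\eqref{eq:r} and \eqref{eq:alpha}, we conclude that \emph{every isotropic automaton on $\mathbb Z^3$ with a massless relativistic limit satisfies}
\begin{align}\label{eq:bound}
\gamma\geq\frac1{40},\qquad\text{and}\qquad\gamma\geq\frac1{10}\quad\text{if }A_0=0 .
\end{align}
The first bound is attained by Eq.~\eqref{eq:fcc} and the second by Eq.~\eqref{eq:sc}. For the Weyl automata $\<\xi^2\>=1/105$, so $\gamma=4/35$.

An experimental bound on the linear effect thus tests particular automata, but cannot exclude the whole class. A bound on the quadratic effect in all directions limits the time step of every automaton in the class at once.

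\subsection{Massive fields and composite photons}

The mass coupling of Refs.~\cite{DP,BDPT} applies to any of the above automata:
\begin{align}
D(\bk)=\begin{pmatrix}nA(\bk)&imI\\ imI&nA(\bk)^\dag\end{pmatrix},\qquad n^2+m^2=1,\quad n>0 .
\end{align}
This matrix is unitary and covariant under $U_l\oplus U_l$, and $\Re D=n(\Re A\oplus\Re A)$. The massive field therefore obeys Eq.~\eqref{eq:mean} with the right-hand side multiplied by $n$.

The photon of Refs.~\cite{Light,BDPT} is a pair of Weyl Fermions, and has frequency $2|\omega(\bk/2)|$. By Eq.~\eqref{eq:gamma} its mean radial velocity is $1-\kappa^2/35$ to second order. We have not extended the derivation of Maxwell's equations to constituents with $s>2$.

\section{Future perspectives}\label{sec:fut}

\subsection{More components}

The bound $d\leq3$ is specific to small $s$. The direct sum of $p$ copies of a Weyl automaton, each in its own three variables, has $s=2p$ and $d=3p$. It is isotropic under the simultaneous half-turns and the cyclic permutation of the summands. For even $s$ the largest dimension thus lies between $3s/2$ and $s^2$. We have determined it only for $s=2$. The classification of all isotropic automata with $s=3$ or $s=4$ is also left open.

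\subsection{Non-Abelian groups}

Section~\ref{sec:groups} bounds the rank of the Abelianization of $G$. A group that contains $\mathbb Z^d$ with finite index can have an Abelianization of rank smaller than $d$. Whether two components force $d\leq3$ for these groups as well is not settled by our argument.

\begin{thebibliography}{99}
\bibitem{vN} J. von Neumann, \emph{Theory of Self-Reproducing Automata} (University of Illinois Press, 1966).
\bibitem{Feynman} R. P. Feynman, Int. J. Theor. Phys. \textbf{21}, 467 (1982).
\bibitem{BB} I. Bia{\l}ynicki-Birula, Phys. Rev. D \textbf{49}, 6920 (1994).
\bibitem{Meyer} D. A. Meyer, J. Stat. Phys. \textbf{85}, 551 (1996).
\bibitem{DP} G. M. D'Ariano and P. Perinotti, Phys. Rev. A \textbf{90}, 062106 (2014), arXiv:1306.1934.
\bibitem{BDPT} A. Bisio, G. M. D'Ariano, P. Perinotti, and A. Tosini, \emph{Weyl, Dirac and Maxwell Quantum Cellular Automata}, arXiv:1601.04842.
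\bibitem{Raynal} P. Raynal, Phys. Rev. A \textbf{95}, 062344 (2017), arXiv:1703.05890.
\bibitem{DEP} G. M. D'Ariano, M. Erba, and P. Perinotti, \emph{Isotropic quantum walks on lattices and the Weyl equation}, Phys. Rev. A \textbf{96}, 062101 (2017), arXiv:1708.00826.
\bibitem{FS} T. C. Farrelly and A. J. Short, Phys. Rev. A \textbf{89}, 062109 (2014).
\bibitem{MM} M. P. M\"uller and Ll. Masanes, New J. Phys. \textbf{15}, 053040 (2013).
\bibitem{Light} A. Bisio, G. M. D'Ariano, and P. Perinotti, Ann. Phys. \textbf{368}, 177 (2016).
\bibitem{MB} L. Mlodinow and T. A. Brun, \emph{Bounds on QCA lattice spacing from data on Lorentz violation}, arXiv:2506.20136.
\bibitem{KH} S. F. Kerstan and N. Hegemann, \emph{Palindromic Dirac walks: quantum circuits for atoms and molecules}, arXiv:2612.37606.
\bibitem{GS} C. Gupta and A. J. Short, \emph{Fermion doubling in Dirac quantum walks}, arXiv:2601.15885.
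\bibitem{Been} C. W. J. Beenakker, J. S\'anchez Fern\'an, and J. Tworzyd{\l}o, \emph{Fragile single-cone Dirac quantum walks in two dimensions}, arXiv:2607.05112.
\bibitem{EL} J. Eells and L. Lemaire, Bull. London Math. Soc. \textbf{10}, 1 (1978).
\bibitem{DEP2} G. M. D'Ariano, M. Erba, and P. Perinotti, \emph{Chirality from quantum walks without quantum coin}, arXiv:1902.10227.
\bibitem{XW} E. Xue and Z. Wang, \emph{The $q$-ary Golay complementary arrays of size $\mathbf 2^{(m)}$ are standard}, Des. Codes Cryptogr. \textbf{91} (2023).
\bibitem{Hoffman} A. J. Hoffman, \emph{On eigenvalues and colorings of graphs}, in \emph{Graph Theory and its Applications} (Academic Press, 1970), p.~79.
\bibitem{Arnault} P. Arnault, \emph{Clifford algebra from quantum automata and unitary Wilson fermions}, arXiv:2105.12314.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chap.~II, Sec.~6.
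\end{thebibliography}

\end{document}
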